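\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Int}{Int}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent{\it #1.}\ }

\begin{document}
\title{SMOOTH AND ANALYTIC TAME MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An object is tame if it is definable in some o-minimal structure over $\R$. Shiota proved that a definable $C^r$ manifold, $0<r<\infty$, is definably $C^r$ diffeomorphic to a nonsingular algebraic variety, and he left the case $r=\infty$ open. We settle this case. Inside a fixed o-minimal structure the statement is false, even for an open cell in the plane (Theorem 3). Nevertheless, every tame $C^\infty$ or real analytic manifold, embedded or not, is tamely isomorphic to a nonsingular algebraic variety (Theorem 1).

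The reason is a tame form of the approximation theorem of Whitney and Grauert. Every countably generated o-minimal structure has an o-minimal expansion of the same growth which is generated by entire functions and in which definable $C^k$ functions have definable analytic approximations (Theorem 2). No smooth cell decomposition is assumed.
\end{abstract}

\section{Introduction}
A {\it structure} is a sequence of Boolean algebras of subsets of $\R^n$, $n\in\N$, which contains the semialgebraic sets and is closed under products and coordinate projections. Its members are called {\it definable}. It is {\it o-minimal} if each definable subset of $\R$ has finitely many connected components. It is {\it countably generated} if it is the smallest structure containing some countable family of sets. A larger structure $S'\supset S$ is an {\it expansion} of $S$. We say that $S'$ has {\it the same growth} as $S$ if every $S'$-definable function on $\R$ is bounded near $+\infty$ by an $S$-definable one. A structure with the same growth as the semialgebraic structure is {\it polynomially bounded}.

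Let $r$ be a positive integer, $\infty$ or $\omega$. A {\it definable $C^r$ manifold} is a Hausdorff $C^r$ manifold with a finite atlas $\varphi_\alpha:M_\alpha\to U_\alpha\subset\R^n$ such that the sets $U_\alpha$ and the transition maps are definable. Definability of subsets and maps is tested in the charts. A definable $C^r$ submanifold of a Euclidean space is an example, with coordinate projections as charts (see \cite[\S9.3]{BCR}; the argument is the same in any o-minimal structure). A set, a manifold or a map is {\it tame} if it is definable in some o-minimal structure. For a map, this structure must also define the atlases involved. The structure generated by one tame object is countably generated.

Shiota \cite{S3} showed that tame manifolds have canonical models. In class $C^0$ the model is piecewise linear. In class $C^r$, $0<r<\infty$, it is a nonsingular algebraic variety, and the diffeomorphism exists in every o-minimal structure which defines the manifold (Theorems 1$'$ and 2$'$ there). He left open the case $r=\infty$, observing that it calls for an infinite construction. We show that such a construction can be carried out without losing tameness, even in the analytic category.

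\stm{Theorem 1.}{Let $r=\infty$ or $\omega$. Every tame $C^r$ manifold $M$ is tamely $C^r$ diffeomorphic to a nonsingular real algebraic variety in a Euclidean space, and the variety is unique up to Nash diffeomorphisms. If $M$ is definable in a countably generated o-minimal structure $S$, then the diffeomorphism can be defined in an o-minimal expansion with the same growth as $S$.}

Since $M$ is not assumed to be embedded, Theorem 1 contains a tame version of the Grauert--Morrey embedding theorem. For example, the nonaffine Nash manifolds of \cite{S1} become affine in polynomially bounded structures. Behind Theorem 1 lies a general result on o-minimal structures. A real function on $\R^n$ is called {\it entire} if it extends holomorphically to $\C^n$.

\stm{Theorem 2.}{Every countably generated o-minimal structure $S$ has a countably generated o-minimal expansion $S'$ of the same growth with the following properties.

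{\rm(i)} Let $U\subset\R^n$ be open, $h$ a $C^k$ function on $U$, $k\in\N$, and $\delta$ a positive continuous function on $U$, all $S'$-definable. Then there is an $S'$-definable analytic function $f$ on $U$ such that $|\partial^\beta(f-h)|<\delta$ for $|\beta|\le k$.

{\rm(ii)} $S'$ is generated by entire functions.

{\rm(iii)} For $r=\infty$ or $\omega$, every $S'$-definable $C^r$ submanifold of a Euclidean space is $S'$-definably $C^r$ diffeomorphic to a nonsingular algebraic variety.}

The passage to an expansion cannot be avoided. The next theorem shows that Theorem 2$'$ of \cite{S3} fails for $r=\infty$.

\stm{Theorem 3.}{There is a polynomially bounded o-minimal structure in which every definable $C^\infty$ function on a connected open subset of $\R^n$ is algebraic, and in which some open cell $U\subset\R^2$ carries no proper definable $C^\infty$ function. In particular, $U$ is not definably $C^\infty$ diffeomorphic to a nonsingular algebraic variety.}

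We also obtain an analytic description of tameness.

\stm{Corollary.}{{\rm(i)} A subset of $\R^n$ is tame if and only if it is definable in an o-minimal structure generated by a single entire function.

{\rm(ii)} Some entire function of two variables generates a polynomially bounded o-minimal structure without $C^\infty$ cell decomposition.}

Let us compare these statements with earlier work. In the semialgebraic structure, Theorem 2(i) is the Efroymson--Shiota theorem \cite{S1}. Approximation by definable functions of finite class is possible in every o-minimal structure \cite{E,S2}. Definable $C^\infty$ approximation was proved by Fischer \cite{F} for structures containing the exponential function, and by A.~and G.~Valette \cite{VV} for polynomially bounded structures and $k\le1$. Both results assume $C^\infty$ cell decomposition. A general o-minimal structure does not have such decompositions \cite{LR}, and it may define nowhere analytic functions \cite{RSW}. Nor can one freely borrow functions from another o-minimal structure, because two such structures may have no common o-minimal expansion \cite{RSW}. The Pfaffian closure \cite{Sp} enlarges any o-minimal structure, but it does so by solving differential equations, and it always adds the exponential function.

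Our test for o-minimality (Lemmas 5--7) adapts the method by which Grigoriev \cite{Gri} proved that the real field with a generic smooth function on a cube is o-minimal (see also \cite{L}). He combines the interpolation of multijets from \cite{GY} with Thom's isotopy lemma. Our functions are far from generic in his sense: they live on noncompact manifolds and must follow a given nonsmooth function at infinity. The point which makes the construction possible is that the order of differentiability needed to control one formula depends only on the number of its variables and derivatives. It does not depend on the definable functions occurring in the formula. We can therefore smooth definably to this finite order, absorb the result into the formula, and perturb only the remainder, which extends to a compact cube. For germs of one variable, Whitney's approximation theorem is used in a related spirit in \cite{AD}. The function in the proof of Theorem 3 is modelled on that of Le Gal and Rolin \cite{LR} (see also \cite{Gu}).

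We work over $\R$ throughout. We make no claim about Theorem 2 for other real closed fields or for structures which are not countably generated.

\section{Definitions and quoted facts}
Let $S$ be a countably generated o-minimal structure, with a fixed countable generating family.

\pf{Definition} A set is {\it 0-definable} if it is defined from the generators and $+,\cdot,<$ by a first-order formula without real parameters.

There are only countably many 0-definable sets. Any finitely many definable objects become 0-definable when we add them to the generators. A nonempty 0-definable set contains a 0-definable point. Hence the definable objects provided by the facts below can be chosen 0-definable whenever the data are.

\stm{Fact 2.1}{{\rm(\cite{K,DM,E}).} Let $M$ be a definable $C^\infty$ manifold of dimension $n$, and let $2\le s<\infty$. Then $M$ has a closed definable $C^{s+1}$ embedding into $\R^{2n+2}$. The nearest point retraction onto the image is of class $C^s$ on a definable open neighborhood. For any such neighborhood there is a definable $C^s$ function which is supported in it and equals $1$ on the image.}

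Kawakami \cite{K} embeds $M$ into $\R^{2n+1}$. To make the embedding closed, one adds the reciprocal of a definable $C^{s+1}$ function whose zero set is the frontier of the image.

\pf{Definition} Fix closed definable subsets $M'_\alpha\subset M_\alpha$ of $M$ which cover $M$. For a $C^s$ function $u$ on $M$ and $y\in M$, set
$$|u|_s(y)=\max\{|\partial^\beta(u\circ\varphi_\alpha^{-1})(\varphi_\alpha(y))|:\ y\in M'_\alpha,\ |\beta|\le s\}.$$
This is a locally bounded function on $M$. For an open subset of $\R^n$ we use the identity chart only. We take the atlas and the sets $M'_\alpha$ to be 0-definable. A {\it gauge} is a positive continuous 0-definable function on $M$.

\stm{Fact 2.2}{{\rm(\cite{E}; \cite[II.5.2]{S2}).} Let $k\le s<\infty$. For a 0-definable $C^k$ function $h$ on $M$ and a gauge $\delta$, there is a 0-definable $C^s$ function $g$ with $|g-h|_k<\delta$.}

Let $\rho:M\to[0,\infty)$ be proper, continuous and 0-definable. We often use the following remark.
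\begin{itemize}
\item[$(*)$] If $c\ge0$ is a locally bounded 0-definable function on $M$ and $s\in\N$, then there is a 0-definable $C^s$ function $\theta:\R\to(0,1]$ with $c\cdot(\theta\circ\rho)\le1$. In particular, $c\delta\le1$ for some gauge $\delta$.
\end{itemize}
Indeed, the supremum of $c$ on $\{\rho\le t\}$ is a monotone 0-definable function of $t$. It has a continuous 0-definable majorant $\mu\ge1$, and we approximate $1/(2\mu)$ by Fact 2.2.

\stm{Fact 2.3}{{\rm(\cite[Ch.\,6, \S2]{D}; \cite[Appendix A]{FK}).} Let $U\subset\R^l\times\R^n$ and $h:U\to\R$ be 0-definable. Suppose that every fibre $U_b$ is open and that $h(b,\cdot)$ is of class $C^k$ on it. Then over some dense open 0-definable subset of $\R^l$, the set $U$ is open and $h$ is of class $C^k$.}

\stm{Fact 2.4}{{\rm(\cite{DM} for (i); \cite{GWPL,Ma} for the rest).} Let $3\le\kappa<\infty$. All strata and maps below are of class $C^\kappa$.

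{\rm(i)} A closed definable set has a finite definable Whitney stratification compatible with finitely many given definable sets.

{\rm(ii)} The strata of a compact Whitney stratified set have finitely many connected components in all.

{\rm(iii)} The inverse image of a Whitney stratification under a map transverse to its strata is a Whitney stratification.

{\rm(iv) (Isotopy lemma)} If a map into a manifold is proper on a closed Whitney stratified set and submersive on each stratum, then this set is topologically locally trivial over the manifold, compatibly with the strata.}

\stm{Fact 2.5}{{\rm(\cite{Gra}; \cite[Lemma 6]{W} and its proof; see also \cite{FG}).} A second countable $C^r$ manifold, $r=\infty$ or $\omega$, has a closed $C^r$ embedding into a Euclidean space. Let $F$ be a $C^\infty$ function on a Euclidean space, $\{K_i\}$ a locally finite family of compact sets, $k_i\in\N$ and $c_i>0$. Then there is an entire function $f$ such that $|\partial^\beta(f-F)|<c_i$ on $K_i$ for all $i$ and $|\beta|\le k_i$.}

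No definability is asserted in Fact 2.5.

\stm{Fact 2.6}{{\rm(\cite[Theorem 2$'$]{S3}).} A definable $C^2$ submanifold of a Euclidean space is definably $C^2$ diffeomorphic to a nonsingular algebraic variety. Two nonsingular algebraic varieties which are definably $C^2$ diffeomorphic are Nash diffeomorphic.}

\stm{Fact 2.7}{{\rm(\cite{Mi}).} In a polynomially bounded o-minimal structure, a definable $C^\infty$ function on a connected open set vanishes identically if its Taylor series at one point is zero.}

\section{Theorems 1 and 2 from an approximation theorem}
Both theorems follow from the next one, which we prove in Sections 4 and 5.

\stm{Theorem 4 {\rm(Tame approximation theorem).}}{Let $S$ be a countably generated o-minimal structure and $M$ a definable $C^r$ manifold, $r=\infty$ or $\omega$. Let $h$ be a definable $C^k$ function on $M$, $k\in\N$, and $\delta$ a positive continuous definable function on $M$. Then there is a $C^r$ function $f$ on $M$ with $|f-h|_k<\delta$ such that the structure $S(f)$ generated by $S$ and $f$ is o-minimal and has the same growth as $S$. If $M=\R^n$, then $f$ can be chosen entire.}

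\pf{Proof of Theorem 1 under Theorem 4} By Facts 2.1 and 2.6 there is an $S$-definable $C^2$ diffeomorphism $h$ of $M$ onto a nonsingular algebraic variety $V\subset\R^l$. Let $\pi:N\to V$ be a Nash tubular neighborhood. Consider the following conditions on a $C^1$ map $f:M\to\R^l$ at a point $y$:
$$[h(y),f(y)]\subset N,\qquad|\pi(f(y))-h(y)|<1,\qquad d(\pi\circ f)_y\ \text{is invertible}.$$
They describe a definable open set of 1-jets which contains the jets of $h$. By $(*)$ there is a gauge $\delta$ such that they hold everywhere as soon as $|f_i-h_i|_1<\delta$ for $i=1,\dots,l$.

Apply Theorem 4 to $h_1,\dots,h_l$ in turn, enlarging the structure each time. We get such a map $f$ of class $C^r$ in an o-minimal expansion of the same growth. The map $\pi\circ f:M\to V$ is a proper local diffeomorphism, hence a covering. It is homotopic to the homeomorphism $h$. Therefore it induces a bijection of components and isomorphisms of fundamental groups, and so it has one sheet. Thus $\pi\circ f$ is a $C^r$ diffeomorphism.

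For uniqueness, choose $h$ and $V$ in the structure generated by the atlas of $M$. Let $g:M\to V'$ be any tame $C^r$ diffeomorphism onto a nonsingular variety. A structure which defines $g$ also defines $h$. Hence $V'$ is Nash diffeomorphic to $V$ by Fact 2.6.\qed

\pf{Proof of Theorem 2 under Theorem 4} Call $(U,h,k,\delta)$ as in (i) a {\it problem}. We build structures $S=S^0\subset S^1\subset\cdots$ with increasing countable generating families. We obtain $S^{j+1}$ by solving one 0-definable problem of $S^j$ with Theorem 4, using an entire function when $U$ is a whole Euclidean space. Each $S^j$ has countably many 0-definable problems, so a diagonal enumeration reaches all of them. The union $S'$ is o-minimal and countably generated, and it has the same growth as $S$.

(i) An arbitrary problem in $S'$ is the fibre at some $b\in\R^l$ of a family which is 0-definable in some $S^j$. Choose $l$ minimal. Then $b$ lies in no 0-definable set with empty interior, for otherwise one coordinate of $b$ would be a 0-definable function of the others. Discard the fibres which are not problems. By Fact 2.3, over a small open box around $b$ with rational vertices, the family is a single 0-definable problem in $\R^{l+n}$. We restrict its solution to the fibre at $b$.

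(ii) Let $Y\subset\R^n$ be nonempty, closed and 0-definable in $S'$. There is an $S'$-definable entire function $f$ on $\R^{n+1}$ such that
\begin{equation}\label{limit}
|f(y,t)-\dis(y,Y)|<1/(1+t^2).
\end{equation}
Then $Y=\{y:\lim_{t\to\infty}f(y,t)=0\}$ is definable from $f$. By cell decomposition, such sets $Y$ generate $S'$.

(iii) A definable function on the submanifold extends to a tubular neighborhood through the retraction. Hence (i) gives approximations on the submanifold, and the proof of Theorem 1 works inside $S'$.\qed

\section{Lemmas for Theorem 4}
Let $m,d,D$ be positive integers. Set
\begin{equation}\label{order}
\kappa=m+dD+3,\qquad\text{and let}\quad s\ge dD+\kappa.
\end{equation}
Put $I=[0,1]^d$ and $J=[-1,1]$. For $v\in C^s(\R^d)$, let $\|v\|_s$ be the maximum on $I$ of the $|\partial^\beta v|$, $|\beta|\le s$. Let $\cP$ be the space of polynomials on $\R^d$ of degree less than $D$ in each variable, and let $p_1,\dots,p_\nu$ be its basis of monomials.

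For $x=(x^1,\dots,x^D)\in(\R^d)^D$, define $q_xv\in\cP$ by Hermite interpolation in each variable separately. The nodes for the $i$-th variable are $x^1_i,\dots,x^D_i$, counted with multiplicities.

\stm{Lemma 5 {\rm(Interpolation; cf.\ \cite{GY}).}}{{\rm(i)} The operator $q_x$ is linear and is the identity on $\cP$. If a point $y$ occurs at least $k+1$ times in $x$, then $q_xv$ and $v$ have the same $k$-jet at $y$.

{\rm(ii)} The map $x\mapsto q_xv$ is of class $C^\kappa$. On $I^D$ this map and its first derivatives are bounded by $C\|v\|_s$, where $C$ depends only on $d$ and $D$.

{\rm(iii)} The polynomial $q_xv$ and its first derivatives in $x$ are semialgebraic functions, defined over $\Q$, of $x$ and of the $s$-jets of $v$ at the points $(x_1^{j_1},\dots,x_d^{j_d})$.}

\pf{Proof of Lemma 5} Part (i) follows from the case of one variable. Newton's formula gives
$$q_xv(y)=\sum_{0\le\beta_1,\dots,\beta_d<D}v[x;\beta]\prod_{i=1}^d\prod_{j=1}^{\beta_i}(y_i-x_i^j),$$
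where $v[x;\beta]$ is the mixed divided difference of order $\beta$. By the Hermite--Genocchi formula, $v[x;\beta]$ is the integral of
$$\partial^\beta v\Big(\sum_{j=1}^{\beta_1+1}t_{1j}x_1^j,\ \dots,\ \sum_{j=1}^{\beta_d+1}t_{dj}x_d^j\Big)$$
over a product of standard simplices. This proves (ii). The derivative of a divided difference with respect to a node is the divided difference with that node repeated. For each pattern of coincidences among the nodes, a divided difference is a rational expression in the nodes and in derivatives of $v$ at the listed points. This proves (iii).\qed

\pf{Definition} Let $Z\subset J^m\times I^D\times\cP$ be 0-definable. We fix a 0-definable $C^\kappa$ Whitney stratification of $\overline Z$ compatible with $Z$ and with the hyperplanes $\{a_i=0\}$, where $a=(a_1,\dots,a_m)$ is the variable of $J^m$. For $v\in C^s(\R^d)$, set
$$\Phi_v(a,x)=(a,x,q_xv),\qquad X(Z,v)=\{a:\Phi_v(a,x)\in Z\text{ for some }x\}.$$
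Here $\Phi_v$ is defined on all of $\R^m\times(\R^d)^D$. We say that $v$ is {\it transverse to} $Z$ if $\Phi_v$ is transverse to every stratum of $\overline Z$.

\stm{Lemma 6 {\rm(Transversality).}}{{\rm(i)} The functions transverse to $Z$ form an open set for the seminorm $\|\cdot\|_s$.

{\rm(ii)} There is a rational $\eta>0$, depending only on $d$ and $D$, with the following property. If $v,u_1,\dots,u_\nu\in C^s(\R^d)$ and $\|u_i-p_i\|_s\le\eta$, then $v+\sum t_iu_i$ is transverse to $Z$ for all $t$ in a dense open subset of $\R^\nu$.}

\pf{Proof of Lemma 6} (i) Let $v$ be transverse and $\|v_j-v\|_s\to0$. Suppose that $\Phi_{v_j}$ is not transverse to a stratum $T$ at a point $z_j$. The points $z_j$ lie in $J^m\times I^D$. So we may assume that they converge to a point $z$ and that the tangent spaces of $T$ at $\Phi_{v_j}(z_j)$ converge to a space $\tau$. By Whitney's condition (a), $\tau$ contains the tangent space of the stratum through $\Phi_v(z)$. Hence $d\Phi_v(z)$ is transverse to $\tau$. By Lemma 5(ii), $d\Phi_{v_j}(z_j)\to d\Phi_v(z)$, which gives a contradiction.

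(ii) If $\eta$ is small, Lemma 5 shows that $t\mapsto\sum t_iq_xu_i$ is an isomorphism $\R^\nu\to\cP$ for every $x\in I^D$. Then $\Psi(a,x,t)=\Phi_{v+\sum t_iu_i}(a,x)$ is a local $C^\kappa$ diffeomorphism at each point of $\Psi^{-1}(\overline Z)$. The good values of $t$ are the common regular values of the projections $\Psi^{-1}(T)\to\R^\nu$. They are dense by Sard's theorem, since $\kappa>m+dD$, and they form an open set by (i).\qed

\pf{Definition} Let $\cF$ be a family of real functions on 0-definable subsets of Euclidean spaces. Let $\cE=\cE(\cF)$ be the smallest class which contains the 0-definable sets of $S$ and the graphs of the members of $\cF$, and is closed under finite unions, finite intersections, products, permutations of coordinates and coordinate projections. Complements are not allowed. Note that $\cE$ is closed under images and inverse images by maps whose graphs are in $\cE$.

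A {\it presentation} of a set $X\subset J^m$ is an equality $X=X(Z,v)$, for some $d,D,s$ as in \eqref{order}, such that $v$ is transverse to $Z$ and the graphs of $\partial^\beta v|_I$, $|\beta|\le s$, belong to $\cE$.

\stm{Lemma 7 {\rm(Criterion for o-minimality).}}{Suppose that for every $m\ge1$, every subset of $J^m$ in $\cE$ has a presentation. Then $\cE$ is closed under complements. The structure generated by $S$ and $\cF$ consists of the fibres of the sets in $\cE$, is o-minimal, and has the same growth as $S$.}

\pf{Proof of Lemma 7} By applying a homeomorphism $\R\to(-1,1)$, semialgebraic over $\Q$, to each coordinate, we can always move a set of $\cE$ into $J^m$. We proceed in four steps.

\smallskip{\it Step 1: critical values.} Let $X=X(Z,v)$ be a presentation, and set $W=\Phi_v^{-1}(\overline Z)$ and $W^\circ=\Phi_v^{-1}(Z)$. Then $W$ is a compact Whitney stratified set and $W^\circ$ is a union of strata. Write $\pr_j(a,x)=(a_1,\dots,a_j)$. Since $X=\pr_m(W^\circ)$, Fact 2.4(ii) shows that {\it every set in $\cE$ has finitely many connected components}.

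For $j\le m$, let $\Delta_j(X)\subset\R^j$ be the image under $\pr_j$ of the set of points of $W$ at which $\pr_j$ is not submersive on the stratum through the point. It is compact by condition (a). It has empty interior by Sard's theorem, and $\Delta_0(X)=\emptyset$. It belongs to $\cE$ by Lemma 5(iii), because being such a point is a 0-definable condition on $a$, $x$, $q_xv$ and the first derivatives of $q_xv$ in $x$. By the isotopy lemma, $W$ is locally trivial, with its strata, over $\R^j-\Delta_j(X)$. In particular,
\begin{equation}\label{boundary}
\text{the topological boundary of $X$ is contained in }\Delta_m(X).
\end{equation}

{\it Step 2: a uniform bound.} Suppose that $X$ has empty interior and that $O=\R^{m-1}-\Delta_{m-1}(X)$ belongs to $\cE$. We claim that the fibres $X_b\subset\R$, $b\in O$, are finite of bounded cardinality.

Let $T$ be a stratum in $W^\circ$. Over $O$, the forms $da_1,\dots,da_{m-1}$ are independent on $T$. The form $da_m$ is a linear combination of them, since $\pr_m(T)\subset X$ has no interior. So $a_m$ is constant on each component of the fibre of $T$ over $b$. Hence $\#X_b$ is at most the total number of components of the strata of the fibre $W_b$. This number is finite by Fact 2.4(ii),(iii), and locally constant on $O$ by Step 1. As $O$ has finitely many components, the claim follows.

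\smallskip{\it Step 3: complements and o-minimality.} We prove the following statements for all $X\subset\R^m$ in $\cE$ by induction on $m$.
\begin{itemize}
\item[(A$_m$)] $\R^m-X\in\cE$.
\item[(B$_m$)] If $m\ge1$, every fibre $X_b\subset\R$, $b\in\R^{m-1}$, has finitely many components.
\item[(C$_m$)] If $X$ has empty interior, it is a finite union of sets in $\cE$ on each of which the omission of some coordinate is injective.
\end{itemize}
The case $m=0$ is trivial. Let $m\ge1$, and let $Y\subset J^m$ be a set in $\cE$ with empty interior. Set $B=\Delta_{m-1}(Y)$ and $O=\R^{m-1}-B$. By (A$_{m-1}$), $O\in\cE$, so Step 2 applies to $Y$. The sets $\{b\in O:\#Y_b\ge i\}$ are in $\cE$. By (A$_{m-1}$) again, so are the sets $O_i=\{b\in O:\#Y_b=i\}$, and finitely many of them cover $O$. Over $O_i$, the set $Y$ is the union of the graphs of functions $\xi_1<\dots<\xi_i$. These graphs, and the $i+1$ bands into which they divide $O_i\times\R$, belong to $\cE$: one defines them by asserting the existence of $i$ increasing points of $Y_b$.

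By (C$_{m-1}$), $B$ is a finite union of sets $B_j\in\cE$ such that the omission of one of the first $m-1$ coordinates gives an injection $\sigma_j:B_j\times\R\to\R^{m-1}$. (For $m=1$ there are no such sets.) The graphs above and the sets $Y\cap(B_j\times\R)$ prove (C$_m$) for $Y$.

Now let $X\subset J^m$ be any set in $\cE$, and apply this construction to $Y=\Delta_m(X)$. Let $A$ be one of the graphs or bands. By \eqref{boundary}, each fibre $A_b$ is contained in $X_b$ or disjoint from it. Hence
$$A-X=A\cap\big((\R^{m-1}-\pr_{m-1}(A\cap X))\times\R\big),$$
which is in $\cE$ by (A$_{m-1}$), and (B$_m$) holds for $b\in O$. Over $B_j$, we apply (A$_{m-1}$) and (B$_{m-1}$) to $\sigma_j(X\cap(B_j\times\R))$ and pull back by $\sigma_j$. This completes the induction.

By (A$_m$), $\cE$ is the class of sets definable without parameters from the generators of $S$ and from $\cF$. The sets definable with parameters are their fibres, and (B$_m$) gives o-minimality.

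\smallskip{\it Step 4: growth.} First we remove parameters. Let $\lambda(b,\cdot)$ be a function on $\R$, where $\lambda$ has its graph in $\cE$. Take a cell decomposition without parameters such that $\lambda$ is continuous on each cell. Let $C_0$ be a compact neighborhood of $b$ in its cell of the parameter space, cut out by a rational box. For large $t$, the function $\max_{b'\in C_0}|\lambda(b',t)|$ is finite and bounds $\lambda(b,t)$, and it is definable without parameters.

Passing to reciprocals, we are reduced to the following situation. We have a continuous function $\gamma:[0,1]\to[0,1]$ with zero set $\{0\}$ whose graph $X$ is in $\cE$, and we need a positive $S$-definable minorant of $\gamma$ on $(0,1]$.

Let $X=X(Z,v)$ be a presentation. By Lemma 6(i), some open $\|\cdot\|_s$-ball $\mathcal B$ around $v$ consists of functions transverse to $Z$. We use the isotopy lemma twice.

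First consider the set of $(a,x,p)$ such that $p$ lies in a small open ball around $0$ in $\cP$ and $(a,x,q_xv+p)\in\overline Z$. As a stratified set, it is homeomorphic to an open subset of $\overline Z$, and also to the product of $W$ and the ball. Since $Z$ is dense in $\overline Z$, it follows that $W^\circ$ is dense in $W$. So $\pr_2(W)=X$, and $\Phi_v$ meets no stratum contained in $\{a_1\ne0,\ a_2=0\}$.

Next, for $v'\in\mathcal B$, consider the set of $(a,x,t)$ with $\Phi_{v+t(v'-v)}(a,x)\in\overline Z$. It is locally trivial over an open interval containing $[0,1]$. Hence $\Phi_{v'}$ meets exactly the same strata as $\Phi_v$.

Choose a small closed ball $B_0$ around $0$ in $\cP$. By Lemma 5(ii) we can then choose a polynomial $v_1$ so close to $v$ that $v_1+B_0\subset\mathcal B$ and $q_x(v-v_1)\in B_0$ for all $x\in I^D$. Set
$$K=\{a:(a,x,q_xv_1+p)\in\overline Z\text{ for some }x\in I^D\text{ and }p\in B_0\}.$$
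This set is compact and $S$-definable, and it contains $X$. It does not meet $\{a_1\ne0,\ a_2=0\}$, because $q_xv_1+p=q_x(v_1+p)$. Thus $\min\{|a_2|:(t,a_2)\in K\}$ is the required minorant of $\gamma(t)$.\qed

\medskip
The last two lemmas connect Lemma 7 with a manifold. Let $M$ be a nonempty 0-definable $C^r$ manifold of dimension $n$, $r=\infty$ or $\omega$. Fix a closed $C^r$ embedding $M\subset\R^{n'}$, which need not be definable. If $M=\R^n$, take the identity.

\pf{Definition} Let $\cA$ be the set of restrictions $f$ to $M$ of entire functions on $\R^{n'}$ with the following property: for every $s\in\N$ and every gauge $\delta$, there is a 0-definable $C^s$ function $g$ on $M$ such that $|f-g|_s<\delta$ outside a compact set. This is a vector space over $\Q$.

\stm{Lemma 8.}{For every 0-definable $C^k$ function $h$ on $M$ and every gauge $\delta$, there is $f\in\cA$ with $|f-h|_k<\delta$.}

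\pf{Proof of Lemma 8} There are countably many gauges. So we can choose gauges $\delta_j$, $j\ge k$, such that $\delta_k\le\delta/3$, $\delta_{j+1}\le\delta_j/2$, and every gauge majorizes some $\delta_j$. Set $h_k=h$. By Fact 2.2, choose 0-definable $C^{j+1}$ functions $h_{j+1}$ with $|h_{j+1}-h_j|_j<\delta_j$. They converge to a $C^\infty$ function $F$, and $|F-h_j|_j<2\delta_j$.

Extend $F$ to a $C^\infty$ function on $\R^{n'}$, and let $\rho:M\to[0,\infty)$ be proper and continuous. By Fact 2.5 there is an entire function whose restriction $f$ satisfies $|f-F|_j<\delta_j$ on $\{j-k\le\rho\le j-k+1\}$ for every $j\ge k$. Then $|f-h_j|_j<3\delta_j$ on $\{\rho\ge j-k\}$. This shows that $f\in\cA$, and for $j=k$ it is the required estimate.\qed

\stm{Lemma 9 {\rm(Passage to a cube).}}{Let $d=2n+2$, let $s\ge2$, and let $\delta$ be a gauge. There are a 0-definable $C^s$ map $e:M\to I$, a positive 0-definable $C^s$ function $\epsilon$ on $M$, a gauge $\delta'$, and a linear operator $L$ from $C^s(M)$ to functions on $\R^d$, with the following properties.

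{\rm(i)} $|\epsilon\cdot(v\circ e)|_s\le\|v\|_s\,\delta$ for all $v\in C^s(\R^d)$.

{\rm(ii)} $u=\epsilon\cdot(Lu\circ e)$ for all $u\in C^s(M)$.

{\rm(iii)} If $|u|_s\le c\delta'$ for a constant $c$, then $Lu\in C^s(\R^d)$ and $\|Lu\|_s\le c$.

{\rm(iv)} There are a 0-definable open set $N\subset I$ and 0-definable $C^s$ maps $\pi:N\to M$ and $\chi:N\to\R$ such that $Lu=\chi\cdot(u\circ\pi)$ on $N$. For $u$ as in {\rm(iii)}, the $s$-jet of $Lu$ is zero outside $N$.}

\pf{Proof of Lemma 9} Take from Fact 2.1 a closed embedding $e:M\to\R^d$, a retraction $\pi:N\to M$, and a cutoff function $\chi_0$ supported in $N$. We choose $N$ within distance $1$ of $e(M)$, so that $\pi$ is proper on the support of $\chi_0$. Set $\rho=|e|^2$. Then identify this $\R^d$ with $\Int I$ by a Nash diffeomorphism defined over $\Q$.

Let $\theta:\R\to(0,1]$ be any 0-definable $C^s$ function. Its derivatives of order $\le s$ are bounded on $[0,\infty)$, because the derivative of a bounded definable function tends to $0$ at $+\infty$. Hence the derivatives of $\theta^{s+1}$ of order $\le s$ are bounded there by a constant multiple of $\theta$. The chain rule gives
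$$|(\theta\circ\rho)^{s+1}(v\circ e)|_s\le C_\theta\,c_1\cdot(\theta\circ\rho)\,\|v\|_s,$$
where $C_\theta$ is a positive integer and $c_1$ is a locally bounded 0-definable function independent of $\theta$ and $v$. By $(*)$, choose $\theta$ with $c_1\cdot(\theta\circ\rho)\le\delta$. Then $\epsilon=(\theta\circ\rho)^{s+1}/C_\theta$ satisfies (i).

Set $\chi=\chi_0/(\epsilon\circ\pi)$. Define $Lu=\chi\cdot(u\circ\pi)$ on $N$ and $Lu=0$ elsewhere. Then (ii) holds, and $Lu$ is of class $C^s$ on $\Int I$. There is a locally bounded 0-definable function $c_2$ on $N$ such that
$$|\partial^\beta Lu(z)|\le c_2(z)\,|u|_s(\pi(z))\qquad(z\in N,\ |\beta|\le s).$$
For $y\in M$, let $c_3(y)$ be the supremum of $c_2(z)/\dis(z,\partial I)$ over the points $z$ of the support of $\chi_0$ in $\Int I$ with $\pi(z)=y$. By properness, $c_3$ is locally bounded. By $(*)$, choose a gauge $\delta'$ with $c_3\delta'\le1$. If $|u|_s\le c\delta'$, then $|\partial^\beta Lu(z)|\le c\dis(z,\partial I)$ on $\Int I$ for $|\beta|\le s$. So the extension by zero is of class $C^s$, and (iii) and (iv) follow.\qed

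\section{Proof of Theorem 4}
We may assume that $M$ is nonempty and that $M$, $h$ and $\delta$ are 0-definable. Set $d=2\dim M+2$. For a $C^\infty$ function $f$ on $M$, let $\cE(f)$ be the class $\cE$ associated with all partial derivatives of all the functions $f\circ\varphi_\alpha^{-1}$. We will choose $f$ so that Lemma 7 applies.

Let $\mathcal J^{k'}M$ be the manifold of $k'$-jets of functions on $M$, with the atlas induced by that of $M$. For $m,l\ge1$, $k'\in\N$ and a 0-definable set $\Omega\subset J^m\times(\mathcal J^{k'}M)^l$, set
$$X_\Omega(f)=\{a:(a,j^{k'}f(y_1),\dots,j^{k'}f(y_l))\in\Omega\text{ for some }y_1,\dots,y_l\in M\}.$$
Every subset of $J^m$ in $\cE(f)$ has this form. Indeed, the sets of this form, with $\R^m$ in place of $J^m$, include the generators of $\cE(f)$ and are closed under its operations. There are countably many sets $\Omega$, and they do not depend on $f$. Enumerate them as $\Omega_1,\Omega_2,\dots$.

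We construct $f_j\in\cA$ with chosen entire extensions, gauges $\delta_j$, and integers $s_0\le s_1\le\cdots$. Write
$$\cN_j=\{f\in C^\infty(M):|f-f_j|_{s_j}\le\delta_j\}.$$
For $j\ge1$ we require the following three conditions.
\begin{itemize}
\item[(a)] $\cN_j\subset\cN_{j-1}$.
\item[(b)] The extensions satisfy $|f_j-f_{j-1}|\le2^{-j}$ on the ball of radius $j$ in $\C^{n'}$.
\item[(c)] For every $f\in\cN_j$, the set $X_{\Omega_j}(f)$ has a presentation with respect to $\cE(f)$.
\end{itemize}
Set $s_0=k$ and $\delta_0=\delta/2$. By Lemma 8, choose $f_0\in\cA$ with $|f_0-h|_k<\delta/2$.

Suppose that the data with index $j-1$ are given. Let $m,l,k'$ be the integers belonging to $\Omega_j$, and set $D=l(k'+1)$. Choose $s=s_j\ge s_{j-1}$ satisfying \eqref{order}. Note that $s$ is fixed before any of the definable functions below is chosen. Apply Lemma 9 to $s$ and $\delta_{j-1}$ to obtain $e,\epsilon,\delta'$ and $L$.

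\pf{The definable part} Since $f_{j-1}\in\cA$, there is a 0-definable $C^s$ function $g$ such that $|f_{j-1}-g|_s\le c\delta'$ on all of $M$ for some constant $c$. Let $Z\subset J^m\times I^D\times\cP$ be the set of $(a,x,q)$ for which there are $y_1,\dots,y_l\in M$ such that $x$ is the list $e(y_1),\dots,e(y_l)$ with each entry repeated $k'+1$ times, and
$$\big(a,\ j^{k'}(g+\epsilon\cdot(q\circ e))(y_1),\ \dots,\ j^{k'}(g+\epsilon\cdot(q\circ e))(y_l)\big)\in\Omega_j.$$
The set $Z$ is 0-definable. By Lemma 5(i),
\begin{equation}\label{translate}
X_{\Omega_j}(g+\epsilon\cdot(v\circ e))=X(Z,v)\qquad\text{for all }v\in C^s(\R^d).
\end{equation}

\pf{The perturbation} Let $\eta$ be as in Lemma 6. By Lemma 8, choose $\psi_1,\dots,\psi_\nu\in\cA$ with $|\psi_i-\epsilon\cdot(p_i\circ e)|_s<\eta\delta'$. Set
$$v_0=L(f_{j-1}-g),\qquad u_i=p_i+L(\psi_i-\epsilon\cdot(p_i\circ e)).$$
By Lemma 9 these functions are of class $C^s$ on $\R^d$, and
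$$f_{j-1}=g+\epsilon\cdot(v_0\circ e),\qquad\psi_i=\epsilon\cdot(u_i\circ e),\qquad\|u_i-p_i\|_s\le\eta.$$
By Lemma 6(ii) there are arbitrarily small $t\in\Q^\nu$ such that $v_t=v_0+\sum t_iu_i$ is transverse to $Z$. Set
$$f_j=f_{j-1}+\sum t_i\psi_i\in\cA,$$
with $t$ so small that (b) holds and $\|\sum t_iu_i\|_s\le1/2$. Then $|f_j-f_{j-1}|_s\le\delta_{j-1}/2$ by Lemma 9(i). By Lemma 6(i), choose a rational $c'>0$ such that every $v$ with $\|v-v_t\|_s\le c'$ is transverse to $Z$. Set
$$\delta_j=\min(\delta_{j-1}/2,\ c'\delta').$$
Then (a) holds.

\pf{Proof that {\rm(c)} is satisfied} Let $f\in\cN_j$, and set $v=v_t+L(f-f_j)$. By Lemma 9(iii), $v$ is transverse to $Z$. Moreover $f=g+\epsilon\cdot(v\circ e)$, so $X_{\Omega_j}(f)=X(Z,v)$ by \eqref{translate}. The polynomial $p=\sum t_ip_i$ has rational coefficients, and the linearity of $L$ gives
$$v=p+L\big(f-g-\epsilon\cdot(p\circ e)\big).$$
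In this expression everything except $f$ is 0-definable. By Lemma 9(iv), the $s$-jet of $v$ at $z\in N$ is a 0-definable function of $z$ and of the $s$-jet of $f$ at $\pi(z)$. Outside $N$ it is the jet of $p$. Hence the graphs of $\partial^\beta v|_I$, $|\beta|\le s$, belong to $\cE(f)$. This proves (c).

\pf{End of the proof} By (b), the extensions of the $f_j$ converge locally uniformly on $\C^{n'}$ to an entire function. Let $f$ be its restriction to $M$, which is of class $C^r$. All derivatives converge, and $f_i\in\cN_j$ for $i\ge j$ by (a). Therefore $f\in\cN_j$ for every $j$. For $j=0$ this gives $|f-h|_k<\delta$. By (c) and Lemma 7, $S(f)$ is o-minimal and has the same growth as $S$.\qed

\section{Proofs of Theorem 3 and the corollary}
\pf{Proof of Theorem 3} Let $S$ be the semialgebraic structure, with no generators. Let $d=1$, so that $I=[0,1]$. We construct a function on $[0,\infty)$ of the form
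$$H=\sum_{j\ge1}\epsilon_jw_j,\qquad\epsilon_j(y)=\max(2^{-j}-y,\,0)^{s_j+1},$$
where $s_1<s_2<\cdots$ and the $w_j$ are nonzero polynomials over $\Q$. Let $\cF$ consist of the right derivatives of $H$ on $I$ of all orders $\ge0$. As in Section 5, the subsets of the cubes $J^m$ in $\cE(\cF)$ are the sets $X_{\Omega_j}(H)$ for a list $\Omega_1,\Omega_2,\dots$ which does not depend on $H$. Here the points $y_i$ range over $I$, and jets are taken from the right.

At step $j$, choose $D$ and $s_j>s_{j-1}$ for $\Omega_j$ as in Section 5. Define $Z_j$ as $Z$ was defined there, with $g=g_j=\sum_{i<j}\epsilon_iw_i$, $\epsilon=\epsilon_j$, and $e$ the identity. By Lemma 6 with $u_i=p_i$, there are arbitrarily small nonzero $w_j\in\cP$ with rational coefficients which are transverse to $Z_j$. Choose one such that
$$\|\epsilon_jw_j/\epsilon_i\|_{s_i}\le2^{-j}c_i\qquad\text{for all }i<j,$$
where the $c_i$ come from the earlier steps. The quotient is understood to be zero on $[2^{-j},\infty)$. It is of class $C^{s_j}$, since $\epsilon_i>0$ on $(-\infty,2^{-j}]$. Then choose $c_j>0$ such that every $v$ with $\|v-w_j\|_{s_j}\le c_j$ is transverse to $Z_j$.

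For each $j$, the series $v_j=w_j+\sum_{i>j}\epsilon_iw_i/\epsilon_j$ converges in $C^{s_j}$ on $[0,\infty)$. Extend $v_j$ to the left by its Taylor polynomial at $0$. Then $v_j$ is transverse to $Z_j$, and $H=g_j+\epsilon_jv_j$. Hence $H$ is continuous, its right derivatives of all orders exist, and $X_{\Omega_j}(H)=X(Z_j,v_j)$. We have $v_j=(H-g_j)/\epsilon_j$ on $[0,2^{-j})$ and $v_j=w_j$ on $[2^{-j-1},1]$. So the graphs of the derivatives of $v_j$ of order $\le s_j$ on $I$ belong to $\cE(\cF)$. By Lemma 7, the structure generated by $H$ is o-minimal and polynomially bounded, and its definable sets are the fibres of the sets in $\cE(\cF)$.

The function $H$ is a polynomial on each interval $[2^{-j-1},2^{-j}]$, $j\in\N$. So the graph of each member of $\cF$ is a countable union of semialgebraic sets. This property is preserved by the operations defining $\cE(\cF)$ and by taking fibres. Hence every definable set has it.

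Let $F$ be a definable $C^\infty$ function on a nonempty connected open set. By Baire's theorem, $F$ is semialgebraic on some nonempty open subset. There it satisfies an equation
\begin{equation}\label{algebraic}
b_lF^l+\dots+b_1F+b_0=0,
\end{equation}
where the $b_i$ are polynomials and $b_l\ne0$. By Fact 2.7, the equation holds on the whole domain. Thus $F$ is algebraic.

Finally, set $U=\{(x,y):0<x<1,\ y>H(x)\}$, and suppose that $F$ is a proper definable $C^\infty$ function on $U$. Then $|F|\to\infty$ at every boundary point of $U$. Dividing \eqref{algebraic} by $F^l$, we see that $b_l$ vanishes on the graph of $H|_I$. A continuous function whose graph lies in an algebraic curve is analytic outside a finite set. But $H$ is not of class $C^\infty$ near any of the points $2^{-j}$, $j\ge1$. Indeed, near such a point $H$ differs from a polynomial by $\epsilon_jw_j$, which is zero on the right and a nonzero polynomial on the left. This contradiction completes the proof.\qed

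\pf{Proof of the corollary} (i) Only the ``only if'' part needs proof. Let $X\subset\R^n$ be tame and nonempty. It is a Boolean combination of nonempty closed sets $X_1,\dots,X_l$ definable from $X$. Set $Y=\bigcup_iX_i\times\{i\}$. By Theorem 4 there is a tame entire function $f$ on $\R^{n+2}$ satisfying \eqref{limit}. The structure generated by $f$ defines $Y$, and hence $X$.

(ii) Extend the above function $H$ to $\R$ by the constant $H(0)$ on the negative axis. By Theorem 4 there is an entire function $f$ on $\R^2$, definable in a polynomially bounded o-minimal structure, such that $|f(x,t)-H(x)|<1/(1+t^2)$. The structure generated by $f$ defines $H$, which is not piecewise $C^\infty$.\qed

\end{document}
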